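\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\dbar}{\bar\partial}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{R}[Th]{Remark}

\begin{document}

\title[A short proof of a Runge-type theorem]{A Short Proof of the Runge-Type Approximation Theorem for Banach-valued $H^\infty$ Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach-valued bounded holomorphic function, maximal ideal space, Runge-type approximation, interpolating Blaschke product, stopping time}

\begin{abstract}
Let $\M$ be the maximal ideal space of $H^\infty$. Brudnyi proved that a bounded Banach-valued holomorphic function, given near the closure in $\M$ of a set $K\subset\Di$, can be approximated on $K$ by ratios $h/b$, where $h$ is bounded and holomorphic in $\Di$ and $b$ is an interpolating Blaschke product, and that under a convexity hypothesis no denominator is needed. We give a short self-contained proof of this theorem, including the linear approximating operators, all the estimates, and the extension to the polydisk. The proof consists of one dyadic stopping time and one integral formula. It does not use Gleason parts or the topological structure theory of $\M$.
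\end{abstract}

\maketitle

\section{Introduction}

Write $H^\infty$ for the algebra of bounded holomorphic functions in the unit disk $\Di$, and $\M$ for the compact space of its nonzero complex homomorphisms with the weak-$*$ topology. Point evaluations embed $\Di$ in $\M$ as an open subset, dense by the corona theorem \cite{C}. Each $g\in H^\infty$ has a continuous extension $\hat g$ to $\M$, and these extensions separate points. A bar over a set means closure in $\M$ or in $\M^n$. A compact set $\widehat K\subset\M$ is \emph{holomorphically convex} if every $x\notin\widehat K$ satisfies $|\hat g(x)|>\sup_{\widehat K}|\hat g|$ for some $g\in H^\infty$.

Su\'arez \cite{S1} found the counterparts of Runge's theorems for $\M$. An analytic germ on a compact subset of $\M$ is a uniform limit of quotients of $H^\infty$ functions by interpolating Blaschke products, and of $H^\infty$ functions alone if the set is holomorphically convex. Brudnyi \cite{Br3} carried this over to several variables and to values in a complex Banach space $X$. Let $H^\infty(V,X)$ be the space of bounded holomorphic maps $V\to X$, with the supremum norm $\|\cdot\|_\infty$.

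\begin{Th}[{\cite[Thm.\,1.1]{Br3}}]\label{poly}
Suppose that $K=K_1\times\dots\times K_n\subset\Di^n$, that $\widehat U\subset\M^n$ is open and contains $\bar K$, and that $f\in H^\infty(\widehat U\cap\Di^n,X)$. Let $\varepsilon>0$.
\begin{itemize}
\item[(i)] One can find $h\in H^\infty(\Di^n,X)$ and interpolating Blaschke products $b_1,\dots,b_n$ for which $b(z):=b_1(z_1)\cdots b_n(z_n)$ satisfies $\inf_K|b|>0$ and $\sup_K\|f-h/b\|_X<\varepsilon$.
\item[(ii)] If $\bar K\subset\widehat K_1\times\dots\times\widehat K_n\subset\widehat U$ with compact holomorphically convex $\widehat K_i$, then $\sup_K\|f-h\|_X<\varepsilon$ for some $h\in H^\infty(\Di^n,X)$.
\item[(iii)] If $f$ extends continuously to $\widehat U$, then in both cases there is such an $h$ that extends continuously to $\M^n$.
\end{itemize}
\end{Th}

This is a consequence of a quantitative theorem in one variable, Theorem \ref{main} below, which is the main result of \cite{Br3}. Our purpose is to give a simpler proof of both theorems.

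\begin{R}
(1) The proof in \cite{Br3} rests on Hoffman's theory of Gleason parts \cite{H}, on Su\'arez's theorem that the one-point parts form a totally disconnected set \cite{S2}, on the partitions of unity of \cite{Br1}, and on the Banach-valued $\dbar$ theorem of \cite{Br2}. It also splits an interpolating sequence into subsequences of characteristic close to $1$ and studies the level sets of their Blaschke products.

None of this is needed here. We obtain a cut-off function directly from the dyadic averages of finitely many $H^\infty$ functions, and the boundary uniqueness theorem carries the information from the averages into the disk. We then correct the cut-off one small disk at a time, so that only finite Blaschke products enter the approximation estimate. Apart from textbook analysis, we quote only the two standard facts recalled at \eqref{delta} and \eqref{carl}. The corona theorem is used only for Theorem \ref{poly}(iii).

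(2) Several ideas are borrowed. The scheme of cutting off and correcting by a weighted $\dbar$ equation, the placement of the poles on small circles, the use of high powers in the convex case, and the induction on the number of variables are as in \cite{Br3}; for the convex case see also \cite{Br1}. Proposition \ref{contour} is a version of Carleson's contour construction \cite{C}, and its statement is essentially known: see \cite[Ch.\,VIII, Thm.\,6.1]{Ga} and Bishop's description of $C(\M)$ in \cite{Bi}. Its stopping time is the usual one for dyadic martingales, cf.\ \cite{HR}. What shortens the proof is Lemma \ref{unique}, which replaces the square function estimates in the disk. The functions of Lemma \ref{peak} come from Jones's formula \cite{J}, as simplified in \cite{VGK}. Formula \eqref{op} is a discrete relative of Jones's solution of the $\dbar$ equation; similar sums of weighted Cauchy integrals occur in \cite{L}.
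\end{R}

\section{Main Result}

Let $\rho(z,w)=|z-w|/|1-\bar wz|$ be the pseudohyperbolic metric, and put $D(z,t):=\{w\in\Di:\rho(z,w)<t\}$. By Carleson's theorem \cite[Ch.\,VII, Thm.\,1.1]{Ga}, a sequence $\zeta=\{z_n\}\subset\Di$, finite or infinite, is interpolating for $H^\infty$ exactly when
\begin{equation}\label{delta}
\delta(\zeta):=\inf_n\prod_{l\ne n}\rho(z_n,z_l)>0.
\end{equation}
The Blaschke product $B_\zeta$ with simple zeros on $\zeta$ is then called interpolating.

Let $\widehat U\subset\M$ be open and $U:=\widehat U\cap\Di$. The functions in $H^\infty(U,X)$ with relatively compact range form the subspace $H^\infty_{\rm comp}(U,X)$. With $\Gamma$ the Shilov boundary of $H^\infty$, set
\[
|f|_\Gamma:=\sup\Bigl\{\limsup_{U\ni z\to x}|\varphi(f(z))|\ :\ x\in\widehat U\cap\Gamma,\ \varphi\in X^*,\ \|\varphi\|\le1\Bigr\},\qquad \sup\emptyset:=0 .
\]
This is the seminorm $\sup_{\widehat U\cap\Gamma}\|\hat f\|_{X^{**}}$ of \cite{Br3}, where $\hat f$ is the weak-$*$ continuous extension of $f$. We shall not need the existence of $\hat f$. For $\varepsilon\in(0,1)$ put $N_\varepsilon:=\lfloor\log_2\frac1\varepsilon\rfloor+1$.

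In the theorem we assume that $K$ is nonempty and not dense in $\Di$. In the two excluded cases no poles are needed, and one takes the zero and the identity operator, respectively.

\begin{Th}[{\cite[Thm.\,2.1]{Br3}}]\label{main}
Let $K\subset\Di$ and $\bar K\subset\widehat U$. Let $\rho_0$ be the $\rho$-distance from $K$ to $\Di\setminus U$, with $\rho_0:=1$ if $U=\Di$. All constants and sequences below are independent of $X$.

{\rm (1)} There are constants $C\ge1/\rho_0$ and $d>\log_2(1/\rho_0)$, and an interpolating sequence $\zeta=\{z_n\}\subset U$ with $\bar\zeta\subset\widehat U\setminus\bar K$, depending only on $K$ and $\widehat U$, with the following property. To every $\varepsilon\in(0,1)$ there correspond an interpolating sequence $\zeta_\varepsilon$ and a bounded linear operator $L^X_\varepsilon:H^\infty(U,X)\to H^\infty(\Di,X)$ such that:
\begin{itemize}
\item[(i)] $\inf_K|B_{\zeta_\varepsilon}|>0$, and for all $f\in H^\infty(U,X)$,
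\[
\sup_K\bigl\|f-(L^X_\varepsilon f)/B_{\zeta_\varepsilon}\bigr\|_X\le C\varepsilon\|f\|_\infty .
\]
\item[(ii)] $\|L^X_\varepsilon f\|_\infty\le|f|_\Gamma+C\varepsilon^d\|f\|_\infty$ for all $f$. Thus $\|L^X_\varepsilon\|\le1+C\varepsilon^d$, and $\|L^X_\varepsilon\|\le C\varepsilon^d$ if $\widehat U\cap\Gamma=\emptyset$.
\item[(iii)] $\bar\zeta_\varepsilon\cap\bar K=\emptyset$. For $r:=2^{-d}/20$ the disks $D(z_n,r)$ are pairwise disjoint, and $\zeta_\varepsilon$ consists of $N=N_\varepsilon$ points on each circle $\partial D(z_n,r)$, equally spaced with respect to $\rho$. It depends on $\varepsilon$ only through $N$, and
\begin{equation}\label{char}
\kappa_N\,\delta(\zeta)^{aN}<\delta(\zeta_\varepsilon)<\kappa_N\,\delta(\zeta)^{bN},\qquad
\kappa_N:=Nr^{N-1}\frac{1-r^2}{1-r^{2N}},
\end{equation}
where $a=1/b=\exp\bigl(1/(2\ln\frac1{8r})\bigr)\in(1,2)$.
\end{itemize}

{\rm (2)} Assume that $\bar K\subset\widehat K\subset\widehat U$ for a compact holomorphically convex $\widehat K$. Then there are positive constants $C_0,C_1,d_1$, depending only on $K$ and $\widehat U$, and bounded linear operators $E^X_\varepsilon:H^\infty(U,X)\to H^\infty(\Di,X)$, $\varepsilon\in(0,1)$, such that
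\[
\sup_K\|f-E^X_\varepsilon f\|_X\le C_0\varepsilon\|f\|_\infty\quad\text{for all } f,\qquad\|E^X_\varepsilon\|\le C_1\varepsilon^{-d_1}.
\]

{\rm (3)} Both $L^X_\varepsilon$ and $E^X_\varepsilon$ send $H^\infty_{\rm comp}(U,X)$ into $H^\infty_{\rm comp}(\Di,X)$. If $T:X\to Y$ is a bounded linear map of Banach spaces, acting on functions pointwise, then $TL^X_\varepsilon=L^Y_\varepsilon T$ and $TE^X_\varepsilon=E^Y_\varepsilon T$.
\end{Th}

\begin{R}
This contains the formulation in \cite{Br3}. Indeed, $C,d\to\infty$ as $\rho_0\to0$, and $a-1$ and $1-b$ are $O(1/\ln\frac1r)$. For $\varepsilon=2^{-m}$ and $c\in\{a,b\}$ we have
\[
\kappa_N\,\delta(\zeta)^{cN}=\delta(\zeta)^c\,\frac{1-r^2}{1-r^{2N}}\,N\,\varepsilon^{\log_2\frac1{r\delta(\zeta)^c}} .
\]
So \eqref{char} gives the lower bound of \cite{Br3}, and also its upper bound, in which the exponent of $\varepsilon$ has an extra factor $b<1$.

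The function $\delta(\zeta_\varepsilon)$ is constant on the intervals $(2^{-m},2^{-m+1}]$. In \cite{Br3} these are printed as $[2^{-m},2^{-m+1})$, which does not match the definition of $N_\varepsilon$. Our proof of (1) works for any integer $N\ge\log_2\frac1\varepsilon$, and the choice $N=\lceil\log_2\frac1\varepsilon\rceil+1$ gives the printed intervals.
\end{R}

\section{Auxiliary results}

\subsection{Sparse sets}
A sequence $\{a_j\}\subset\Di$ satisfies \emph{Carleson's condition} if
\begin{equation}\label{carl}
\Lambda:=\sup_{z\in\Di}\sum_j\bigl(1-\rho(z,a_j)^2\bigr)<\infty .
\end{equation}
This holds if and only if the masses $1-|a_j|$ at the points $a_j$ form a Carleson measure \cite[Ch.\,VI, Lm.\,3.3]{Ga}. Since $\ln x^{-2}\le(1-x^2)/c^2$ for $0<c\le x\le1$, it gives
\begin{equation}\label{prod}
\prod_{j:\ \rho(z,a_j)\ge c}\rho(z,a_j)\ge e^{-\Lambda/(2c^2)},\qquad z\in\Di .
\end{equation}
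In particular, a $\rho$-separated sequence satisfying \eqref{carl} is interpolating.

Call a set \emph{sparse} if it is covered by disks $D(a_j,t)$ with a fixed $t<1$ and with $\{a_j\}$ as in \eqref{carl}. Points within a fixed $\rho$-distance less than $1$ of a sparse set again form a sparse set. Moreover, \emph{a separated sequence in a sparse set satisfies \eqref{carl}}. Indeed, each $D(a_j,t)$ contains a bounded number of its points, and
\[
1-\rho(z,w)^2\le\tfrac{1+t}{1-t}\bigl(1-\rho(z,a_j)^2\bigr),\qquad w\in D(a_j,t).
\]

\subsection{A cut-off function}
Dyadic intervals are half-open subintervals of $[0,1)$, and $|\cdot|$ on $\Co^m$ is the Euclidean norm.

\begin{Lm}\label{unique}
Given $m$ and $\eta>0$, there is an integer $k\ge1$ with the following property. Let $G$ be a holomorphic map of the upper half-plane to $\Co^m$ with $|G|\le2$. If the mean of its boundary values over every dyadic interval of length $2^{-k}$ has norm at most $1/k$, then $|G|\le\eta$ on the rectangle $[0,1]\times[\frac12,1]$.
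\end{Lm}

\begin{proof}
Otherwise there is a counterexample $G_k$ for each $k$. Along a subsequence the boundary values converge weak-$*$ in $L^\infty(\mathbb R)$, and the $G_k$ converge locally uniformly to the Poisson integral $G$ of the limit. The mean of $G_k$ over any fixed dyadic interval has norm at most $1/k$ for large $k$. Hence the boundary values of $G$ vanish a.e.\ on $[0,1)$. As $G$ is bounded and holomorphic, $G\equiv0$. But $|G|\ge\eta$ somewhere on the rectangle.
\end{proof}

\begin{Prop}\label{contour}
Let $F:\Di\to\Co^m$ be holomorphic with $|F|\le1$, and let $\eta>0$. There is a sparse, relatively closed set $Z\subset\Di$ such that on each component of $\Di\setminus Z$ the map $F$ is within $\eta$ of a constant.
\end{Prop}

\begin{proof}
Take $k$ from Lemma \ref{unique}. Let $g(x):=F(e^{2\pi ix})$ be the boundary function, and $g_J$ its mean over a dyadic interval $J$. We select a family $\mathcal P$ of dyadic intervals, in order of decreasing length. First select $[0,1)$. Then select $J$ if $|g_J-g_{J^*}|>1/k$, where $J^*$ is the smallest selected interval strictly containing $J$. If $J^\circ$ denotes the smallest member of $\mathcal P$ containing $J$, possibly $J$ itself, then
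\begin{equation}\label{stop}
|g_J-g_{J^\circ}|\le1/k\quad\text{for every dyadic }J .
\end{equation}

Call a family of dyadic intervals \emph{packed} if, for every dyadic $I$, its members contained in $I$ have total length at most a fixed multiple of $|I|$. The family $\mathcal P$ is packed. To see this, put $v(I):=\int_I|g-g_I|^2\le|I|$. For $I\in\mathcal P$, the intervals $J\in\mathcal P$ with $J^*=I$ are disjoint, so summing over them we get
\[
v(I)\ge\sum_J\int_J|g-g_I|^2=\sum_J\bigl(v(J)+|J|\,|g_J-g_I|^2\bigr)\ge\sum_J\bigl(v(J)+k^{-2}|J|\bigr).
\]
By iteration, the members of $\mathcal P$ contained in $I$ have total length at most $(1+k^2)|I|$. For an arbitrary dyadic $I$, apply this to the maximal members of $\mathcal P$ contained in $I$.

Let $\mathcal F$ consist of the dyadic intervals $J$ such that, for some $P\in\mathcal P$, either
\begin{itemize}
\item[($\alpha$)] $P\subset J$ and $|P|\ge2^{-k}|J|$, or
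\item[($\beta$)] $J\subset P$, and $J$ and $P$ have a common endpoint.
\end{itemize}
This family is packed too. A given $P$ produces intervals of total length at most $(2^{k+1}+3)|P|$. If one of them, $J$, lies in $I$ while $P$ does not, then $J$ has a common endpoint with $I$, and all such $J$ have total length at most $3|I|$.

Now put
\[
Q_J:=\{e^{2\pi i(x+iy)}:x\in J,\ 0<y\le|J|\},\qquad
T_J:=\{e^{2\pi i(x+iy)}:x\in J,\ |J|/2<y\le|J|\},
\]
and
\[
Z:=\{|z|\le e^{-2\pi}\}\cup\bigcup_{J\in\mathcal F}\bar T_J .
\]
The sets $T_J$ tile the annulus $e^{-2\pi}\le|z|<1$, their hyperbolic diameters are bounded, and $1-|z|\asymp|J|$ on $T_J$. Choose a point $a_J\in T_J$ for each $J\in\mathcal F$. Since $\mathcal F$ is packed, the masses $1-|a_J|$ at these points form a Carleson measure. So $Z$ is sparse. It is relatively closed because the tiling is locally finite in $\Di$.

Define $\Phi:=g_{J^\circ}$ on $T_J$. The value $\Phi(z)$ depends only on which of the sets $Q_P$, $P\in\mathcal P$, contain $z$. These sets form a locally finite family in $\Di$, and by ($\beta$) their boundaries in $\Di$ lie in $Z$. Hence $\Phi$ is constant on each component of $\Di\setminus Z$.

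Finally, let $J=[x_0,x_0+|J|)\notin\mathcal F$. Since ($\alpha$) fails, $I^\circ=J^\circ$ for all dyadic $I\subset J$ of length $2^{-k}|J|$. By \eqref{stop}, Lemma \ref{unique} applies to $G(w):=F(e^{2\pi i(x_0+|J|w)})-g_{J^\circ}$. It yields $|F-\Phi|\le\eta$ on $T_J$, and hence on all of $\Di\setminus Z$.
\end{proof}

\begin{Lm}\label{cut}
Let $\widehat K\subset\widehat U$ be a compact set that meets $\Di$. There are $\eta\in(0,\frac25]$, a real function $u\in C(\M)$, and $\psi:\Di\to[0,1]$ such that, for $z,w\in\Di$:
\begin{itemize}
\item[(a)] $u=0$ on $\widehat K$, $u\ge5\eta$ on $\M\setminus\widehat U$, and $|u(z)-u(w)|\le2\rho(z,w)$;
\item[(b)] $\psi=1$ where $u<\eta$, $\psi=0$ where $u\ge4\eta$, and $|\psi(z)-\psi(w)|\le2\rho(z,w)/\eta$;
\item[(c)] the set $S:=\{z\in\Di:0<\psi(z)<1\}$ is sparse.
\end{itemize}
\end{Lm}

\begin{proof}
Each pair in the compact set $\widehat K\times(\M\setminus\widehat U)$ is separated by some $H^\infty$ function, so finitely many functions separate all these pairs. After scaling, they are the components of a holomorphic map $F:\Di\to\Co^m$ with $|F|\le1$. The compact sets $\hat F(\widehat K)$ and $\hat F(\M\setminus\widehat U)$ are disjoint. Hence $u(x):=\operatorname{dist}(\hat F(x),\hat F(\widehat K))$ satisfies (a) for small $\eta$, the Lipschitz bound being the Schwarz--Pick lemma.

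Take $Z$ from Proposition \ref{contour}. Let $\Omega$ be the union of the set $\{z\in\Di:u(z)<\eta\}$ and of all components of $\Di\setminus Z$ that meet this set. The oscillation of $u$ on a component is at most $2\eta$, so $u<3\eta$ on $\Omega$. Therefore
\[
\psi(z):=\max\{0,\,1-2\rho(z,\Omega)/\eta\}
\]
satisfies (b). If $z\in S$, then the disk $D(z,\eta/2)$ meets both $\Omega$ and its complement. Each component of $\Di\setminus Z$ either lies in $\Omega$ or is disjoint from it, so this disk meets $Z$. This proves (c).
\end{proof}

The function $\psi$ is locally Lipschitz, and its gradient vanishes at every extremum where it is differentiable. Thus
\begin{equation}\label{grad}
\dbar\psi=0\ \text{ a.e.\ off }S,\qquad|\dbar\psi(w)|\le\frac1{\eta(1-|w|^2)}\ \text{ a.e.}
\end{equation}
Note also that $\eta\le u\le4\eta$ on $\bar S$, so $\bar S\subset\widehat U\setminus\widehat K$.

\subsection{The correction formula}

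\begin{Lm}\label{peak}
If $\{z_n\}$ satisfies \eqref{carl} with constant $\Lambda$, then there are $P_n\in H^\infty$ such that
\[
\sum_n|P_n|\le1\ \text{ in }\Di,\qquad|P_n|\ge e^{-6\Lambda}\ \text{ on }D(z_n,\tfrac12).
\]
The series converges locally uniformly.
\end{Lm}

\begin{proof}
Number the points so that $|z_1|\le|z_2|\le\cdots$, and set
\[
q_j(z):=(1-|z_j|^2)\frac{1+\bar z_jz}{1-\bar z_jz},\qquad
P_n(z):=\Bigl(\frac{1-|z_n|^2}{1-\bar z_nz}\Bigr)^2\exp\Bigl(-\sum_{j\ge n}q_j(z)\Bigr).
\]
Since $\sum(1-|z_j|^2)\le\Lambda$, both $\sum q_j$ and $\sum|P_n|$ converge locally uniformly. We have
\[
\operatorname{Re}q_j(z)=\frac{(1-|z_j|^2)(1-|z_jz|^2)}{|1-\bar z_jz|^2}\ge\Bigl|\frac{1-|z_j|^2}{1-\bar z_jz}\Bigr|^2 .
\]
So with $t_n:=\sum_{j\ge n}\operatorname{Re}q_j(z)$ we get $|P_n(z)|\le(t_n-t_{n+1})e^{-t_n}\le e^{-t_{n+1}}-e^{-t_n}$, and the sum telescopes.

For $j\ge n$ we have $1-|z_jz_n|^2\le2(1-|z_n|^2)$, that is, $\operatorname{Re}q_j(z_n)\le2(1-\rho(z_j,z_n)^2)$. Hence the nonnegative harmonic function $-\ln|P_n|$ is at most $2\Lambda$ at $z_n$. By Harnack's inequality it is at most $6\Lambda$ on $D(z_n,\frac12)$.
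\end{proof}

Let $\psi$, $\eta$, $S$ be as in Lemma \ref{cut}. Fix $\sigma\in(0,\frac12]$ and a maximal subset $\zeta=\{z_n\}$ of $S$ whose points are at mutual $\rho$-distance at least $\sigma$. As $S$ is sparse, $\zeta$ satisfies \eqref{carl} with some $\Lambda$, and we take $P_n$ from Lemma \ref{peak}. The disks $D_n:=D(z_n,\sigma)$ cover $S$, so $S$ is a disjoint union of Borel sets $S_n\subset D_n$.

For $f\in H^\infty(U,X)$ we extend $\psi f$ by zero to $\Di$. By Lemma \ref{cut}, $\psi$ vanishes near $\Di\setminus U$. So $\psi f$ is locally Lipschitz and $\dbar(\psi f)=f\,\dbar\psi$.

\begin{Prop}\label{corr}
Let $\gamma,\alpha_n\in H^\infty$ and $\beta_n\in H^\infty(D_n)$ be uniformly bounded, with $\alpha_n\beta_n=\gamma$ on $D_n$ for all $n$. Then, with $\lambda$ denoting area, the formula
\begin{equation}\label{op}
(A^Xf)(z):=(\gamma\psi f)(z)-\sum_n\frac{\alpha_n(z)P_n(z)}{\pi}\int_{S_n}\frac{\beta_n(w)f(w)\,\dbar\psi(w)}{P_n(w)\,(z-w)}\,d\lambda(w)
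\end{equation}
defines a bounded linear operator $A^X:H^\infty(U,X)\to H^\infty(\Di,X)$. With $C:=4e^{6\Lambda}/\eta$,
\begin{equation}\label{est}
\|(A^Xf-\gamma\psi f)(z)\|_X\le C\,\|f\|_\infty\,\sup_n\Bigl(|\alpha_n(z)|\sup_{D_n}|\beta_n|\Bigr),\qquad z\in\Di .
\end{equation}
\end{Prop}

\begin{proof}
The set $D(z_n,\frac12)$ is a Euclidean disk of radius $R\le\frac23(1-|z_n|^2)$, on which $1-|w|^2\ge\frac13(1-|z_n|^2)$. The integral of $|z-w|^{-1}$ over a disk of radius $R$ is at most $2\pi R$. By \eqref{grad}, therefore,
\[
\frac1\pi\int_{S_n}\frac{|\dbar\psi(w)|}{|z-w|}\,d\lambda(w)\le\frac4\eta .
\]
Together with Lemma \ref{peak}, this proves \eqref{est} and the locally uniform convergence of the series in \eqref{op}.

Weakly holomorphic maps are holomorphic, so in proving holomorphy we may take $X=\Co$. The Cauchy integral of a bounded function with compact support is continuous, and $1/(\pi z)$ is a fundamental solution of $\dbar$. Thus the $n$th term of the series is continuous, and its distributional $\dbar$-derivative is
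\[
\alpha_n\beta_n f\,\dbar\psi\,\mathbf 1_{S_n}=\gamma f\,\dbar\psi\,\mathbf 1_{S_n}.
\]
These add up to $\gamma f\,\dbar\psi=\dbar(\gamma\psi f)$. So the continuous function $A^Xf$ satisfies $\dbar(A^Xf)=0$, and it is holomorphic by Weyl's lemma.
\end{proof}

\section{Proof of Theorem \ref{main}(1)}

\subsection{Construction of the operators}
We may assume $U\ne\Di$: otherwise delete from $\widehat U$ a point of $\Di\setminus\bar K$, which increases neither $\rho_0$ nor $|f|_\Gamma$. Apply Lemma \ref{cut} with $\widehat K=\bar K$, and put
\[
\sigma:=\eta/10,\qquad r:=\sigma/10,\qquad 2^{-d}:=2\sigma .
\]
Let $\zeta$ and $C$ be as in section 3.3. By Lemma \ref{cut}(a), $\eta\le\rho_0$, which gives the lower bounds for $C$ and $d$. The sequence $\zeta$ is interpolating, $\bar\zeta\subset\bar S\subset\widehat U\setminus\bar K$, and the disks $D(z_n,r)$ are disjoint.

For each $N$ fix $N$ equally spaced points $z_{n,1},\dots,z_{n,N}$ on every circle $\partial D(z_n,r)$. Let $\zeta_\varepsilon$ be the set of all these points for $N=N_\varepsilon$. It is separated and lies within distance $r$ of $S$, so it satisfies \eqref{carl} and is interpolating. Since $u\ge\eta-2r>0$ on $\zeta_\varepsilon$, we have $\bar\zeta_\varepsilon\cap\bar K=\emptyset$.

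Write $B:=B_{\zeta_\varepsilon}$, and let $B_n$ be its finite factor with zeros $z_{n,1},\dots,z_{n,N}$. We define $L^X_\varepsilon$ to be the operator \eqref{op} with
\[
\gamma=B,\qquad\alpha_n=B/B_n,\qquad\beta_n=B_n .
\]

\subsection{Proofs of parts (i) and (ii)}
If $w\in D_n$, then $\rho(w,z_{n,j})\le2\sigma$. If $z\in K$, then $\rho(z,z_n)\ge u(z_n)/2\ge5\sigma$, so $\rho(z,z_{n,j})\ge4\sigma$. Consequently $\inf_K|B|>0$ by \eqref{prod}, and
\[
\sup_{D_n}|B_n|\le(2\sigma)^N\le\varepsilon^d,\qquad\inf_K|B_n|\ge(4\sigma)^N .
\]
On $K$ we have $\psi=1$, so \eqref{est} gives $\|L^X_\varepsilon f-Bf\|_X\le C\,2^{-N}|B|\,\|f\|_\infty$ there. Since $2^{-N}\le\varepsilon$, this is (i).

Next, let $\varphi\in X^*$ with $\|\varphi\|\le1$, and put $h:=\varphi\circ L^X_\varepsilon f\in H^\infty$. Since $|\alpha_n|\le1$, \eqref{est} gives
\begin{equation}\label{point}
|h(z)|\le|\varphi((\psi f)(z))|+C\varepsilon^d\|f\|_\infty,\qquad z\in\Di .
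\end{equation}
Choose $x\in\Gamma$ with $|\hat h(x)|=\|h\|_\infty$. The closure of $\Di$ is a closed boundary for $H^\infty$, so it contains $\Gamma$, and we can let $z\to x$ in \eqref{point}. If $x\in\widehat U$, the upper limit of the first term on the right is at most $|f|_\Gamma$. If $x\notin\widehat U$, then $u>4\eta$ near $x$, and that term vanishes near $x$. Taking the supremum over $\varphi$ proves (ii).

\subsection{Proof of part (iii)}
Only \eqref{char} remains. Moving $z_n$ to $0$ and writing $\omega:=e^{2\pi i/N}$, we find
\begin{equation}\label{own}
\prod_{j'\ne j}\rho(z_{n,j},z_{n,j'})=\prod_{p=1}^{N-1}\frac{r\,|1-\omega^p|}{|1-r^2\omega^p|}=\kappa_N .
\end{equation}

Now let $l\ne n$. Both $\rho(z_n,z_l)$ and $\rho(z_{n,j},z_{l,j'})$ are at least $8r$. The corresponding hyperbolic distances $t=\operatorname{artanh}\rho$ differ by at most $2\operatorname{artanh}r\le3r$. Put $s:=\ln\frac1\rho$ and $\ell:=\ln\frac1{8r}>1$. In the range $\rho\ge8r$, that is, $s\le\ell$, we have
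\[
\Bigl|\frac{d\ln s}{dt}\Bigr|=\frac{2\sinh s}{s}\le\frac{2\sinh\ell}{\ell}\le\frac1{8r\ell}.
\]
Hence, with $a_0:=e^{3/(8\ell)}$,
\[
\rho(z_n,z_l)^{a_0}\le\rho(z_{n,j},z_{l,j'})\le\rho(z_n,z_l)^{1/a_0}.
\]
Multiply over all $j'$ and all $l\ne n$, use \eqref{own}, and take the infimum over $(n,j)$. This gives
\[
\kappa_N\,\delta(\zeta)^{a_0N}\le\delta(\zeta_\varepsilon)\le\kappa_N\,\delta(\zeta)^{N/a_0}.
\]
Since $a_0<a=e^{1/(2\ell)}<2$, the strict inequalities \eqref{char} follow once we know that $\delta(\zeta)<1$, that is, that $\zeta$ has at least two points. The function $\psi$ takes the values $0$ and $1$, hence also $\frac14$ and $\frac34$. So $S$ contains two points at distance at least $\eta/4>2\sigma$, and a single disk $D_n$ cannot cover it. \qed

\section{Proofs of Theorem \ref{main}(2) and \ref{main}(3)}

\subsection{Proof of Theorem \ref{main}(2)}
Apply Lemma \ref{cut} to the holomorphically convex set $\widehat K$. It is disjoint from $\bar S$. So for each $x\in\bar S$, normalizing a separating function and raising it to a power, we get $g\in H^\infty$ with $|\hat g|\le1$ on $\widehat K$ and $|\hat g(x)|>3$. By compactness, finitely many such functions serve all $x\in\bar S$. Let $M\ge2$ bound their norms.

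Carry out the construction of section 3.3 with $\sigma:=1/(2M)$, and for each $n$ pick one of these functions, $g_n$, with $|g_n(z_n)|>3$. By the Schwarz--Pick lemma, $|g_n|\ge3-2M\sigma=2$ on $D_n$. For $N=N_\varepsilon$, define $E^X_\varepsilon$ to be the operator \eqref{op} with
\[
\gamma=1,\qquad\alpha_n=g_n^N,\qquad\beta_n=g_n^{-N}.
\]
On $K$ we have $\psi=1$ and $|\alpha_n|\le1$, while $|\alpha_n|\le M^N$ everywhere. So \eqref{est} gives
\[
\sup_K\|f-E^X_\varepsilon f\|_X\le C2^{-N}\|f\|_\infty\le C\varepsilon\|f\|_\infty
\]
and
\[
\|E^X_\varepsilon\|\le1+CM^N\le(1+C)M\varepsilon^{-\log_2M}.
\]
This proves (2). \qed

\subsection{Proof of Theorem \ref{main}(3)}
Both operators have the form \eqref{op}, with scalar kernels that do not depend on $X$. Hence $TA^X=A^YT$. In particular,
\[
|\varphi((A^Xf)(z))|\le\|A^{\Co}\|\,\sup_U|\varphi\circ f|,\qquad\varphi\in X^*,\ z\in\Di .
\]
By the Hahn--Banach theorem, the range of $A^Xf$ lies in $\|A^{\Co}\|$ times the closed absolutely convex hull of $f(U)$. If $f(U)$ is relatively compact, this hull is compact by Mazur's theorem. \qed

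\section{Proof of Theorem \ref{poly}}

We may assume $K\ne\emptyset$. By compactness there are open sets $\widehat U_i\subset\M$, containing $\bar K_i$ in case (i) and $\widehat K_i$ in case (ii), such that the closure of their product lies in $\widehat U$. Put $U_i:=\widehat U_i\cap\Di$, and let $f_0$ be the restriction of $f$ to $U_1\times\dots\times U_n$. By Cauchy's estimates, $H^\infty(V\times W,X)=H^\infty(V,H^\infty(W,X))$ isometrically. So Theorem \ref{main} can be applied in one variable, with values in the space $Y$ of bounded $X$-valued holomorphic functions of the others.

(i), (ii). Define successively
\[
f_i:=A_if_{i-1}\in H^\infty(\Di^i\times U_{i+1}\times\dots\times U_n,X),\qquad1\le i\le n,
\]
where $A_i$ acts in the variable $z_i$. In case (i), $A_i$ is the operator $L_{\varepsilon_i}$ for the pair $(K_i,\widehat U_i)$, and $b_i$ is the corresponding Blaschke product in $z_i$. In case (ii), $A_i=E_{\varepsilon_i}$ and $b_i=1$. If $K_i$ is dense in $\Di$, then $A_i$ is the identity and $b_i=1$, the empty Blaschke product. With $h:=f_n$ and $b:=b_1\cdots b_n$, we have on $K$
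\[
f-\frac hb=\sum_{i=1}^n\frac{f_{i-1}-f_i/b_i}{b_1\cdots b_{i-1}} .
\]
The $i$th term has norm at most $\varepsilon_i$ times a constant that depends on $\varepsilon_1,\dots,\varepsilon_{i-1}$ but not on $\varepsilon_i$. Choosing $\varepsilon_1,\dots,\varepsilon_n$ in this order, we make the supremum of each term less than $\varepsilon/n$.

(iii) Give subsets of $\Di^n$ the uniform structure inherited from the compact space $\M^n$. By hypothesis $f_0$ is uniformly continuous. We show that if $f_{i-1}$ is uniformly continuous, then so is $f_i$. Let $z',w'$ denote values of the variables other than $z_i$. Theorem \ref{main}(3), applied to the difference of two evaluation maps $Y\to X$, gives
\[
\sup_{z_i\in\Di}\|f_i(z_i,z')-f_i(z_i,w')\|_X\le\|A_i^X\|\sup_{z_i\in U_i}\|f_{i-1}(z_i,z')-f_{i-1}(z_i,w')\|_X .
\]
It remains to show that $f_i:\Di\to Y$ is uniformly continuous in $z_i$. The map $f_{i-1}:U_i\to Y$ is uniformly continuous on a totally bounded set, so its range is relatively compact. By Theorem \ref{main}(3), so is the range of $f_i$. The map $f_i$ is weakly uniformly continuous, because $\varphi\circ f_i\in H^\infty$ for $\varphi\in Y^*$. On a norm-compact set the weak and norm uniform structures coincide, so $f_i$ is uniformly continuous in norm.

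Thus $h$ is uniformly continuous, and it extends continuously to the closure of $\Di^n$. By the corona theorem this closure is $\M^n$. \qed

\end{document}
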